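\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\textbf{Extremal Cylinder Configuration $C_{\mm}$:\\[.2cm]
a Short Proof of Local Maximality}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .5cm
\begin{abstract}\noindent
Ogievetsky and Shlosman found a configuration $C_{\mm}$ of six cylinders of radius
$\frac18(3+\sqrt{33})$ touching the unit ball, and proved with the help of computer algebra that
it is a sharp local maximum of the distance function. We give a short proof in which every
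calculation is done by hand. The distance between two tangent lines is written as twice a product
of two sines. The dihedral symmetry then reduces the second order test to one sum of squares and
to the value of a quadratic form on a single vector.
\end{abstract}

\tableofcontents

\section{Introduction}

How thick can six equal non-intersecting infinite cylinders be if all of them touch the unit ball?
The question goes back to W.~Kuperberg. Six parallel cylinders have radius $1$, and Firsching
\cite{F} reached $1.049659$. The largest known radius,
\[
r_{\mm}=\tfrac18\bigl(3+\sqrt{33}\bigr)\approx 1.09307\ ,
\]
belongs to the configuration $C_{\mm}$ of Ogievetsky and Shlosman \cite{OS1}. In \cite{OS2} they
proved that $C_{\mm}$ is a sharp local maximum, and hence rigid. Its global optimality remains a
conjecture; see \cite{G,MRS} for the recent progress on upper bounds.

\vskip .2cm
As in \cite{OS1}, we replace each cylinder by its generator tangent to the unit sphere. Two
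cylinders of radius $r$ whose generators are close to those of $C_{\mm}$ do not overlap exactly when
the generators are at distance at least $2r/(1+r)$. So one has to maximize the smallest distance
$D$ between six tangent lines. In $C_{\mm}$ this smallest distance is attained by twelve pairs.

\vskip .2cm
The proof in \cite{OS2}, the only one known to us, finds a positive linear relation between the
twelve differentials. It then computes twelve quadratic forms in fifteen variables with
Mathematica; this calculation is too long to be printed there. A combination of these forms is
restricted to the common kernel of the differentials, and the resulting $4\times4$ matrix over
$\mathbb{Q}[\sqrt5]$ is checked to be negative definite. A general criterion, which takes a further
section, completes the argument.

\vskip .2cm
We keep this strategy, and our linear relation is the one found in \cite{OS2}. What we remove is
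the large calculation. First, we describe a line by the Mercator coordinates of its
\emph{direction}, rather than by the position of its tangency point. The distance then factorizes,
its derivatives fit on one line each, and the linear relation is visible at a glance. Second, we do
not break the $\mathbb{D}_3$-symmetry by fixing one of the lines. This leaves only two small
families of variations to examine. No result of \cite{OS1,OS2} is assumed.

\vskip .2cm
The general tools are classical. The factorization rests on a form of Napier's analogies; a
related description of a pair of cylinders through their common normal is used in the appendix of
\cite{G}. The criterion for a maximum is the second order sufficient condition of nonlinear
programming \cite{FM}, known in rigidity theory as prestress stability \cite{CW}. Splitting a
stress form by symmetry is standard for tensegrities \cite{CG}.

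\vskip .2cm
Section \ref{manifold} contains the coordinates and the distance formula. In Section
\ref{critical} we describe $C_{\mm}$ and state the theorem, which is proved in Section
\ref{proof}. The criterion, with its short proof, is in Section \ref{locmax}.

\section{Configuration manifold}\label{manifold}

Let $M$ be the manifold of lines tangent to the unit sphere in $\mathbb{R}^3$. For
$\mathbf{m}\in M^6$ let $D(\mathbf{m})$ be the least of the fifteen distances between the lines of
$\mathbf{m}$. This function is $SO(3)$-invariant. The coordinate axes are denoted by
$\mathbf{x},\mathbf{y},\mathbf{z}$.

\vskip .2cm
For real $h,\psi$ consider the orthonormal frame
\[
\mathbf{e}=(-\sin\psi,\cos\psi,0)\ ,\qquad
\mathbf{n}=\frac{(-\sinh h\cos\psi,\,-\sinh h\sin\psi,\,1)}{\cosh h}\ ,
\]
\[
\xi=\mathbf{e}\times\mathbf{n}=\frac{(\cos\psi,\,\sin\psi,\,\sinh h)}{\cosh h}\ .
\]
We write $[h,\psi,\theta]$ for the line with direction $\xi$ which touches the sphere at
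$x=\mathbf{e}\cos\theta+\mathbf{n}\sin\theta$. These are local coordinates on $M$ near every
non-vertical line. The rotation $\rho$ by $2\pi/3$ about $\mathbf{z}$ and the half-turn $\sigma$
about $\mathbf{y}$ generate a group $\mathbb{D}_3$, and act by
\[
\rho[h,\psi,\theta]=[h,\psi+\tfrac{2\pi}3,\theta]\ ,\qquad
\sigma[h,\psi,\theta]=[h,-\psi,-\theta]\ .
\]

\begin{lemma}\label{sines}
For two non-parallel lines $[h_1,\psi_1,\theta_1]$ and $[h_2,\psi_2,\theta_2]$ put
\[
\eta=\frac{\psi_2-\psi_1}2\ ,\qquad a=\frac{h_1+h_2}2+i\eta\ ,\qquad b=\frac{h_2-h_1}2+i\eta\ ,
\]
\[
\alpha=\frac{\theta_2-\theta_1}2+\arg\cosh a\ ,\qquad
\beta=\frac{\theta_1+\theta_2}2+\arg\sinh b\ .
\]
Then the distance between the lines is $d=2\,|\sin\alpha\,\sin\beta|$.
\end{lemma}

\begin{proof}
The number $z=(\xi_2,\mathbf{n}_1)+i(\xi_2,\mathbf{e}_1)$ has modulus $|\xi_1\times\xi_2|$, and
\[
z\cosh h_1\cosh h_2=\sinh h_2-\sinh(h_1-2i\eta)=2\,\overline{\cosh a}\,\sinh b\ .
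\]
Since $x_1\times\xi_1=\mathbf{e}_1\sin\theta_1-\mathbf{n}_1\cos\theta_1$, we get
\[
\det[x_1,\xi_1,\xi_2]=-\re\bigl(e^{i\theta_1}z\bigr)=-|\xi_1\times\xi_2|\cos(\beta-\alpha)\ .
\]
Exchanging the two lines replaces $(\alpha,\beta)$ by $(-\alpha,\beta+\pi)$, so
$\det[x_2,\xi_1,\xi_2]=-|\xi_1\times\xi_2|\cos(\beta+\alpha)$. It remains to use
$d=\bigl|\det[x_2-x_1,\xi_1,\xi_2]\bigr|/|\xi_1\times\xi_2|$.
\end{proof}

\section{The critical point $C_{\mm}$}\label{critical}

Define $h_{\mm}$ and the acute angles $\psi_{\mm},\theta_{\mm}$ by
\[
\sinh h_{\mm}=1\ ,\qquad \tan\psi_{\mm}=\sqrt{3/5}\ ,\qquad \tan\theta_{\mm}=\sqrt{6/5}\ .
\]
The configuration $C_{\mm}$ consists of the lines
\[
L_k=[h_{\mm},\,\psi_{\mm}+\tfrac{2\pi k}3,\,\theta_{\mm}]\ ,\qquad L'_k=\sigma L_k\ ,\qquad
k\in\mathbb{Z}/3=\{0,1,-1\}\ .
\]
To compare with \cite{OS2}, note that $L_0$ touches the sphere at
$(-\sqrt{15},1,\sqrt6)/\sqrt{22}$ and has direction $(\sqrt5,\sqrt3,\sqrt8)/4$. So its tangency
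point has latitude $\varphi_{\mm}=\arcsin\sqrt{3/11}$ and longitude $\pi-\varkappa_{\mm}$, where
$\varkappa_{\mm}=-\arctan(1/\sqrt{15})$, and it is turned from the meridian by
$\delta_{\mm}=\arctan\sqrt{5/11}$. Up to a shift of all longitudes by $5\pi/6$, the lines $L_0$ and
$L'_0$ are the lines $A$ and $E$ of \cite{OS2}, and the other four are their images under
$\rho^{\pm1}$.\footnote{Longitudes are counted here clockwise, as seen from the North pole. With
this convention the parameters of \cite{OS2} give twelve equal distances. Everything below holds
equally for the mirror image of $C_{\mm}$.}

\vskip .2cm
From now on $\eps=\pm1$. The fifteen pairs of lines are of three kinds:
\begin{itemize}
\item six \emph{inner} pairs, namely $(L_k,L_{k+1})$ and their images under $\sigma$;
\item for each $\eps$, three \emph{mixed} pairs of sign $\eps$, namely $(L'_l,L_k)$ with
$k+l=-\eps$;
\item three \emph{far} pairs $(L'_{-k},L_k)$.
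\end{itemize}
For every pair, $\cosh a=\sqrt2\cos\eta+i\sin\eta$ and $\sinh b=i\sin\eta$. The addition formula
for the tangent and Lemma \ref{sines} give the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c|c}
 &\eta \bmod \pi&\tan\eta&\cot\alpha&\cot\beta&d^2\\ \hline
(L_k,L_{k+1})&\pi/3&\sqrt3&\sqrt{2/3}&-\sqrt{6/5}&12/11\\
\text{mixed}&\psi_{\mm}-\eps\pi/3&\sqrt3\,(2\eps-\sqrt5)&\eps\sqrt{8/3}&0&12/11\\
\text{far}&\psi_{\mm}&\sqrt{3/5}&\sqrt{8/135}&0&540/143
\end{array}
\]
No two lines are parallel, since $\sin\eta\neq0$. We see that $D(C_{\mm})=\sqrt{12/11}$.

\vskip .2cm
We shall also need the number $\kappa=\tanh a=(2\sqrt2+i\sin2\eta)/(3+\cos2\eta)$. Put
\[
\lambda_\eps=23+3\eps\sqrt5\ .
\]
As $\cos2\psi_{\mm}=1/4$ and $\sin2\psi_{\mm}=\sqrt{15}/4$, we have
\begin{equation}\label{kappa}
\kappa=\frac{4\sqrt2+i\sqrt3}5\ \ \text{(inner)}\ ,\qquad
\kappa=\frac{16\sqrt2-i\sqrt3\,(\sqrt5+\eps)}{\lambda_\eps}\ \ \text{(mixed)}\ .
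\end{equation}

\subsection{Main maximality result}

Let $\mathcal{O}\subset M^6$ be the $SO(3)$-orbit of $C_{\mm}$, and fix any Riemannian metric on
$M^6$.

\begin{theorem}[Ogievetsky--Shlosman \cite{OS2}]\label{main}
{\rm(i)} There is $c>0$ such that for all $\mathbf{m}\in M^6$ close to $C_{\mm}$
\[
D(\mathbf{m})\leq\sqrt{\frac{12}{11}}-c\,\dist(\mathbf{m},\mathcal{O})^2\ .
\]
In particular, $D(\mathbf{m})<D(C_{\mm})$ unless $\mathbf{m}$ is a rotation of $C_{\mm}$.

\vskip .1cm
\noindent{\rm(ii)} The $15$-dimensional space $T_{C_{\mm}}M^6/T_{C_{\mm}}\mathcal{O}$ has a
$4$-dimensional subspace such that $D$ decays quadratically in the non-zero directions of this
subspace and linearly in all other directions.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

We move the line $L_k$ to
\[
L_k(w_k)=\bigl[\,h_{\mm}+2\sqrt6\,u_k,\ \psi_{\mm}+\tfrac{2\pi k}3+2v_k,\
\theta_{\mm}+2\sqrt2\,t_k\,\bigr]\ ,\qquad w_k=(u_k,v_k,t_k)\ ,
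\]
and the line $L'_k$ to $\sigma L_k(w'_k)$. The vector $w=(w_k,w'_k)_k\in\mathbb{R}^{18}$ is a local
coordinate on $M^6$. After relabelling the lines, $\mathbb{D}_3$ acts on it linearly: $\sigma$
exchanges $w_k$ with $w'_k$, while $(\rho w)_k=w_{k-1}$ and $(\rho w)'_k=w'_{k+1}$.

\vskip .2cm
For each of the twelve inner and mixed pairs $p$ let
$f_p(w)=\log\bigl(d_p/\sqrt{12/11}\bigr)$. These functions are smooth near $0$ and vanish at $0$.
The far pairs stay far, so near $C_{\mm}$
\begin{equation}\label{Dmin}
D=\sqrt{12/11}\,\exp\bigl(\min\nolimits_pf_p\bigr)\ .
\end{equation}
Dots will denote derivatives at $s=0$ along the ray $s\mapsto sw$. The quantities
$a,b,\theta_1,\theta_2$ are affine in $s$, and $\arg=\im\log$. Hence Lemma \ref{sines} gives
\begin{equation}\label{angles}
\begin{aligned}
\dot\alpha&=\tfrac12(\dot\theta_2-\dot\theta_1)+\im(\kappa\dot a)\ ,\qquad&
\ddot\alpha&=\im\bigl((1-\kappa^2)\dot a^2\bigr)\ ,\\
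\dot\beta&=\tfrac12(\dot\theta_1+\dot\theta_2)-\cot\eta\,\re\dot b\ ,&
\ddot\beta&=\im(\dot b^2)/\sin^2\eta\ ,
\end{aligned}
\end{equation}
and
\begin{equation}\label{logd}
\dot f=\dot\alpha\cot\alpha+\dot\beta\cot\beta\ ,\qquad
\ddot f=\ddot\alpha\cot\alpha+\ddot\beta\cot\beta
-\frac{\dot\alpha^2}{\sin^2\alpha}-\frac{\dot\beta^2}{\sin^2\beta}\ .
\end{equation}

\subsection{First variation of the distances}

To the variation $(u,v,t)$ of one line we attach three linear forms
\[
R=u-\sqrt5\,t\ ,\qquad Y=5t+4v+3\sqrt5\,u\ ,\qquad P=23t+16v-3\sqrt5\,u\ .
\]
They are independent, because $P-4Y+15\sqrt5R=-72t$.

\vskip .2cm
For an inner pair $(L_k,L_{k+1})$ write $\Sigma u=u_k+u_{k+1}$, $\Delta u=u_{k+1}-u_k$, and
similarly for the other letters. Then $\dot a=\sqrt6\,\Sigma u+i\Delta v$ and
$\dot b=\sqrt6\,\Delta u+i\Delta v$. By (\ref{kappa}) and (\ref{angles}),
\[
\dot\alpha=\tfrac{\sqrt2}5\,(5\Delta t+4\Delta v+3\Sigma u)\ ,\qquad
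\dot\beta=\sqrt2\,(\Sigma t-\Delta u)\ ,
\]
and therefore
\begin{equation}\label{inner1}
10\,\dot f=\tfrac4{\sqrt3}\,\bigl(\Delta Y+3\,\Sigma R\bigr)\ .
\end{equation}
By symmetry, all formulas for $(L_k,L_{k+1})$ hold for $(L'_k,L'_{k+1})$ in the primed variables.

\vskip .2cm
For a mixed pair $(L'_l,L_k)$ of sign $\eps$ write $(U,V,T)=w_k+w'_l$. Then
$\dot a=\sqrt6\,U+iV$ and $\re\dot b=\sqrt6\,(u_k-u'_l)$, so
\begin{equation}\label{kappaa}
\lambda_\eps\,\kappa\dot a=\sqrt3\,\bigl(32U+(\sqrt5+\eps)V\bigr)
+i\sqrt2\,\bigl(16V-3(\sqrt5+\eps)U\bigr)\ ,
\end{equation}
\[
\dot\alpha=\sqrt2\,T+\im(\kappa\dot a)\ ,\qquad \dot\beta=\sqrt2\,G\ ,\qquad
G:=t_k-t'_l+(\sqrt5+2\eps)(u_k-u'_l)\ .
\]
Since $\cot\beta=0$, we obtain
\begin{equation}\label{mixed1}
\lambda_\eps\,\dot f=\tfrac4{\sqrt3}\,\bigl(\eps\,(P_k+P'_l)-3\,(R_k+R'_l)\bigr)\ .
\end{equation}

\subsection{Linear relation between the differentials}

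Give the inner pairs the weight $\lambda_p=10$ and the mixed pairs the weight
$\lambda_p=\lambda_\eps$. All weights are positive. Each line is the first member of one inner
pair and the second member of another, and it lies in one mixed pair of each sign. So in the sum
of (\ref{inner1}) and (\ref{mixed1}) over all pairs everything cancels:
\begin{equation}\label{relation}
\sum\nolimits_p\lambda_p\dot f_p=0\ .
\end{equation}
Let
\[
K=\{w:\ \dot f_p=0\ \text{for all}\ p\}\ ,\qquad
Q(w)=\tfrac18\sum\nolimits_p\lambda_p\ddot f_p\ .
\]
Both $K$ and the quadratic form $Q$ are $\mathbb{D}_3$-invariant. The space $K$ contains the
$3$-dimensional space $N=T_{C_{\mm}}\mathcal{O}$ of infinitesimal rotations, on which
$\mathbb{D}_3$ acts as on angular velocities. The function $\sum\lambda_pf_p$ is rotation
invariant, so by (\ref{relation}) it is critical all along $\mathcal{O}$. Hence $N$ lies in the
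kernel of $Q$.

\subsection{The quadratic form}

\begin{proposition}\label{negative}
If $w\in K$ and $w\notin N$, then $Q(w)<0$.
\end{proposition}

\begin{proof}
For an inner pair $1-\kappa^2=-\frac4{25}(1+2\sqrt6\,i)$, so (\ref{angles}) gives
\[
\ddot\alpha=\tfrac{8\sqrt6}{25}\bigl((\Delta v)^2-\Sigma u\,\Delta v-6(\Sigma u)^2\bigr)\ ,\qquad
\ddot\beta=\tfrac{8\sqrt6}3\,\Delta u\,\Delta v\ .
\]
Discarding the last two terms of (\ref{logd}), we get
\begin{equation}\label{inner2}
\tfrac{10}8\,\ddot f\leq I:=\tfrac45\bigl((\Delta v)^2-\Sigma u\,\Delta v-6(\Sigma u)^2\bigr)
-4\sqrt5\,\Delta u\,\Delta v\ .
\end{equation}
For a mixed pair and $w\in K$ we have $\dot\alpha=0$, that is, $\im(\kappa\dot a)=-\sqrt2\,T$. So
$\ddot\alpha=2\sqrt6\,UV+2\sqrt2\,T\re(\kappa\dot a)$, and (\ref{logd}), (\ref{kappaa}) give
\begin{equation}\label{mixed2}
\tfrac{\lambda_\eps}8\,\ddot f=J_\eps(U,V,T)-\tfrac{\lambda_\eps}4\,G^2\ ,\qquad
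J_\eps:=\eps\bigl(\lambda_\eps UV+32\,TU+(\sqrt5+\eps)\,TV\bigr)\ .
\end{equation}

Let $K_0\subset K$ be the subspace fixed by $\rho$, and let $K_1\subset K$ be the kernel of
$1+\rho+\rho^2$. Then $K=K_0\oplus K_1$, and this sum is $Q$-orthogonal because $Q$ is invariant.
It is enough to treat the two summands separately.

\vskip .2cm
\noindent\emph{The space $K_0$.} Here $w_k=(u,v,t)$ and $w'_k=(u',v',t')$ do not depend on $k$. By
(\ref{inner1}) and (\ref{mixed1}), the equations of $K$ become $R=R'=0$ and $P+P'=0$, that is,
\[
u=\sqrt5\,t\ ,\qquad u'=\sqrt5\,t'\ ,\qquad V=-T/2\ .
\]
Thus $I=-96t^2$ or $-96t'^2$, and $J_1+J_{-1}=6\sqrt5\,UV+2TV=-16T^2$. Therefore
\[
Q(w)\leq-288\,(t^2+t'^2)-48\,(t+t')^2\ .
\]
This is negative unless $t=t'=0$. In that case $u=u'=0$ and $v'=-v$, so $w$ is a rotation about
$\mathbf{z}$.

\vskip .2cm
\noindent\emph{The space $K_1$.} The three half-turns $\sigma_j=\sigma\rho^j$ add up to zero on
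$K_1$. So for $w\in K_1$ the projections $w^{(j)}=\frac12(w+\sigma_jw)$, which are $Q$-orthogonal
to $w-w^{(j)}$, satisfy
\[
w=\tfrac23\sum\nolimits_jw^{(j)}\ ,\qquad Q(w)=\tfrac23\sum\nolimits_jQ(w^{(j)})\ .
\]
The half-turns are conjugate in $\mathbb{D}_3$. Hence it suffices to prove the claim on the
subspace $K_1^\sigma\subset K_1$ fixed by $\sigma$, where $w'_k=w_k$ and $w_0+w_1+w_{-1}=0$.

\vskip .2cm
The mixed pairs of sign $\eps$ are $(k,l)=(\eps,\eps)$, $(-\eps,0)$, $(0,-\eps)$. For them
$w_k+w'_l$ equals $2w_\eps$, $-w_\eps$, $-w_\eps$. So the equations of $K$ become
\begin{equation}\label{K1}
Y_{k+1}-Y_k=3R_{k-1}\ ,\qquad P_\eps=3\eps R_\eps\ .
\end{equation}
Each of $R,Y,P$ has zero sum over $k$, so $R_1$ and $R_{-1}$ determine $w$. Thus
$\dim K_1^\sigma\leq2$. One solution of (\ref{K1}) is the rotation about $\mathbf{y}$, which lies in
the kernel of $Q$. \emph{It therefore remains to find a single solution with $Q<0$.} We take the
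vector $w^*$ given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
k&u&v&t&R&Y&P\\ \hline
0&-6&4\sqrt5&-2\sqrt5&4&-12\sqrt5&36\sqrt5\\
\eps&3&-2\sqrt5-9\eps&\sqrt5+6\eps&-2-6\sqrt5\,\eps&6\sqrt5-6\eps&-18\sqrt5-6\eps
\end{array}
\]
The last three columns show that (\ref{K1}) holds.

\vskip .2cm
For the inner pairs $(L_0,L_1)$, $(L_1,L_{-1})$, $(L_{-1},L_0)$ we have
\[
\Sigma u=(-3,6,-3)\ ,\quad\Delta u=(9,0,-9)\ ,\quad
\Delta v=(-6\sqrt5-9,\ 18,\ 6\sqrt5-9)\ .
\]
Their values of $I$ add up to $\frac45(846-162-324)+2160=2448$, and the primed pairs give the same.

\vskip .2cm
For the mixed pairs put $q=\eps\sqrt5$. Then $w^*_\eps=\bigl(3,\,-\eps(9+2q),\,\eps(6+q)\bigr)$, and
\[
J_\eps(w^*_\eps)=-3(23+3q)(9+2q)+96(6+q)-(1+q)(6+q)(9+2q)=-304-208q\ .
\]
So the six values of $J$ add up to $(4+1+1)\cdot(-608)=-3648$. Finally, $G=0$ for
$(k,l)=(\eps,\eps)$, and $G=\pm12(\sqrt5+\eps)$ for the other two pairs of sign $\eps$. The six terms
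$\lambda_\eps G^2/4$ add up to $72\sum_\eps(23+3q)(6+2q)=24192$. By (\ref{inner2}) and
(\ref{mixed2}),
\[
Q(w^*)\leq2\cdot2448-3648-24192<0\ .
\]
This proves the Proposition.
\end{proof}

\subsection{End of the proof}

(i) Choose a linear complement $S$ to $N$ in $\mathbb{R}^{18}$. By the inverse function theorem,
every configuration $\mathbf{m}$ close to $C_{\mm}$ is a rotation of a configuration with small
coordinate $w\in S$, and $\dist(\mathbf{m},\mathcal{O})=O(|w|)$. Relation (\ref{relation}) and
Proposition \ref{negative} are the hypotheses of Lemma \ref{test} below for the restrictions of the
$f_p$ to $S$. The Lemma and (\ref{Dmin}) give the inequality.

\vskip .2cm
\noindent(ii) The required subspace is $K/N$. If a direction is not in $K$, then by
(\ref{relation}) some $\dot f_p$ is negative, and $D$ decays linearly. If it is in $K\setminus N$,
then all $f_p$ are $O(s^2)$, and by (i) the decay is exactly quadratic. We found above that
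$\dim K_0=3$ and $\dim K_1^\sigma=2$. The three conjugate operators $\sigma_j$ add up to zero on
$K_1$, so $\sigma$ has trace zero there and $\dim K_1=4$. Hence $\dim K/N=3+4-3=4$.
\ \rule{0.5em}{0.5em}

\section{Local maximum}\label{locmax}

For completeness we prove the classical second order test \cite{FM} in the form used above. It
plays the role of the criterion in Section 5 of \cite{OS2}, and needs no assumption on the rank of
the differentials.

\begin{lemma}\label{test}
Let $f_1,\dots,f_m$ be $C^2$ functions near the origin of a Euclidean space, with $f_p(0)=0$.
Suppose that $\Lambda=\sum\lambda_pf_p$, where all $\lambda_p>0$, satisfies $d\Lambda(0)=0$, and
that the Hessian of $\Lambda$ at $0$ is negative definite on $\bigcap_p\ker df_p(0)$. Then there is
$c>0$ such that $\min_pf_p(w)\leq-c|w|^2$ for all small $w$.
\end{lemma}

\begin{proof}
Otherwise there are non-zero vectors $z_n\to0$ with $f_p(z_n)>-|z_n|^2/n$ for all $p$. We may
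assume that $z_n/|z_n|$ tends to a unit vector $z$. Dividing by $|z_n|$ gives $df_p(0)z\geq0$ for
all $p$. A positive combination of these numbers vanishes, so all of them vanish. Hence
$\Lambda(z_n)/|z_n|^2$ tends to $\frac12d^2\Lambda(0)(z,z)<0$. But
$\Lambda(z_n)/|z_n|^2>-\frac1n\sum\lambda_p$, a contradiction.
\end{proof}

\subsection{Concluding remark}

The terms discarded in (\ref{inner2}) equal $-13(\Sigma t-\Delta u)^2$ on $K$. At $w^*$ they add up
to $-1248$, which cancels $2\cdot2448-3648$ exactly. So $Q(w^*)=-24192$, and the second order
rigidity in the directions of $K_1$ is due entirely to the terms $G^2$. They express the fact that
for a mixed pair the factor $|\sin\beta|$ of the distance is already at its maximum.

\end{document}
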